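\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A third-order Picone identity and exact multiplicity of positive solutions for $(p,q)$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Picone identity of third order for the $(p,q)$-Laplacian, $1<q<p$, and use it to count the positive solutions of the zero Dirichlet problem for $-\Delta_p u-\Delta_q u=\alpha u^{p-1}+\beta u^{q-1}$ in a ball of $\mathbb{R}^N$. For $p\le 2q$ we find the exact number of solutions, which is zero, one or two, for every $\alpha\in\mathbb{R}$ and $\beta\ge0$. No further assumption is needed if $N\le2$, or if $N=3$ and $q\ge2$. In the other cases we require an explicit bound on $p-q$. The condition $p\le 2q$ is optimal. We also show that, in every dimension, it is necessary and sufficient for uniqueness in the region of parameters where Bobkov and Tanaka found three solutions for $p>2q$.
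\end{abstract}

\section{Picone identities}\label{sec:picone}

We assume everywhere that $1<q<p$. In this section, $\Omega$ is a nonempty open subset of $\mathbb{R}^N$, $N\ge1$. Our starting point is the Picone inequality of Allegretto and Huang.

\begin{theorem}[{\cite[Theorem 1.1]{AH}}]\label{thm:AH}
If $u>0$ and $v\ge0$ are differentiable in $\Omega$, then
$$
|\nabla u|^{p-2}\nabla u\,\nabla\left(\frac{v^p}{u^{p-1}}\right)\le|\nabla v|^p .
$$
\end{theorem}

An equation containing both $\Delta_p$ and $\Delta_q$ calls for inequalities in which the exponent of the test function differs from that of the operator. Such inequalities were found by \textsc{Il'yasov} \cite{Il} and by \textsc{Brasco} and \textsc{Franzina} \cite{BF}. For radial functions, the following later result of \textsc{Bobkov} and \textsc{Tanaka} is the relevant one.

\begin{theorem}[{\cite[Theorem 1.8]{BT20}}]\label{thm:BT}
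Let $p\le q+1$. If $u,v>0$ are differentiable in $\Omega$ and $\nabla u\nabla v\ge0$, then
$$
|\nabla u|^{p-2}\nabla u\,\nabla\left(\frac{v^q}{u^{q-1}}\right)\le|\nabla v|^{p-2}\nabla v\,\nabla\left(\frac{v^{q-p+1}}{u^{q-p}}\right).
$$
\end{theorem}

These tools have been used in \cite{BT15,BT18,BT20,BT22} to study the Dirichlet problem for
\begin{equation}\label{eq:intro}
-\Delta_p u-\Delta_q u=\alpha u^{p-1}+\beta u^{q-1}.
\end{equation}
They locate regions of the $(\alpha,\beta)$-plane without positive solutions, and they give uniqueness for $\alpha\le0$. Variational methods provide one, two or three solutions in other regions. Upper bounds on the number of solutions for $\alpha>0$ have been missing, apart from partial results for $N=1$ and $\alpha=\beta$ in \cite{KTT}. For this reason the bifurcation diagrams drawn in \cite{BT22} are conjectural, even in an interval.

The number of solutions depends on the direction in which a branch turns at a degenerate solution. This direction is given by the third derivative of the energy, so we look for a Picone identity involving that derivative. Put
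$$
F(\zeta)=\frac{|\zeta|^p}{p}+\frac{|\zeta|^q}{q},\qquad \Phi(z)=z^{p-1}+z^{q-1},
$$
and, at points where $u>0$ and $\nabla u\ne0$,
\begin{align*}
\mathcal{T}(u,v)={}&D^3F(\nabla u)[\nabla v,\nabla v,\nabla v]-(p+q-3)\,D^2F(\nabla u)\left[\nabla v,\nabla\left(\frac{v^2}{u}\right)\right]\\
&+(p-1)(q-1)\,DF(\nabla u)\,\nabla\left(\frac{v^3}{u^2}\right).
\end{align*}
The two constants are chosen so that both terms on the right-hand side of \eqref{eq:intro} cancel when $v^3/u^2$ is used as a test function in the equation and $v^2/u$ in its linearization.

\begin{theorem}\label{thm:picone3}
Let $u,v>0$ be differentiable in $\Omega$. At a point where $z:=|\nabla u|>0$ and $\frac{\nabla v}{v}=\sigma\frac{\nabla u}{u}$ for some $\sigma\in\mathbb{R}$, we have
\begin{equation}\label{eq:picone3}
\mathcal{T}(u,v)=\left(\frac vu\right)^3 z\,(\sigma-1)^2\Big(\sigma z^2\Phi''(z)-2(p-1)(q-1)\Phi(z)\Big).
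\end{equation}
Moreover, $\mathcal{T}(u,v)\le0$, with equality only for $\sigma=1$, in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{p3:1} $p\le2$ and $\sigma\ge0$;
\item\label{p3:2} $p\le2q$ and $0\le\sigma z\Phi'(z)\le(p-1)\Phi(z)$.
\end{enumerate}
If $p>2q$, then $\mathcal{T}(u,v)>0$ for some $z$ and $\sigma$ with $0\le\sigma z\Phi'(z)\le(p-1)\Phi(z)$.
\end{theorem}

We will also need two elementary inequalities with the same threshold $p=2q$. For $m\in\{p,q\}$ let
$$
g_m(s)=(q-1)s^m-qs^{m-1}+(m-q)s+(q-m+1).
$$
The proof of Theorem \ref{thm:BT} in \cite{BT20} rests on the fact that $g_p\ge0$ when $p\le q+1$.

\begin{lemma}\label{lem:elem}
Let $p\le2q$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{el:1} If $s,\kappa>0$ and $s^{q-1}+\kappa s^{p-1}\ge\kappa$, then $g_q(s)+\kappa g_p(s)\ge0$.
\item\label{el:2} If $0<\vartheta<1$, $x\ge0$, and either $x\le1$ or $p\le2$, then
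$$
\Psi(x,\vartheta):=(p-1)x\left(\frac x\vartheta\right)^{\frac1{p-1}}-px+\vartheta-\frac{(p-q)(x-\vartheta)^2}{q-1+(p-q)\vartheta}\ge0 .
$$
\end{enumerate}
\end{lemma}

Our main result, Theorem \ref{thm:main} below, gives the exact number of positive solutions of \eqref{eq:intro} in a ball for all $\alpha\in\mathbb{R}$ and $\beta\ge0$, provided $p\le2q$ and a condition involving the dimension holds. In an interval and in a disc that condition is automatic, and the number of solutions in this half-plane never exceeds two if and only if $p\le2q$.

Section \ref{sec:proofs} contains the proofs of Theorem \ref{thm:picone3} and Lemma \ref{lem:elem}. The results on \eqref{eq:intro} are stated and proved in Section \ref{sec:appl}.

\section{Proofs of Theorem \ref{thm:picone3} and Lemma \ref{lem:elem}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:picone3}]
With $h=v/u$ we have
$$
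\nabla v=\sigma h\nabla u,\qquad \nabla\left(\frac{v^2}{u}\right)=(2\sigma-1)h^2\nabla u,\qquad \nabla\left(\frac{v^3}{u^2}\right)=(3\sigma-2)h^3\nabla u .
$$
Hence
$$
\mathcal{T}(u,v)=h^3z\Big(z^2\Phi''\sigma^3-(p+q-3)z\Phi'\,\sigma(2\sigma-1)+(p-1)(q-1)\Phi\,(3\sigma-2)\Big).
$$
Every linear combination $w$ of $z^{p-1}$ and $z^{q-1}$ solves the Euler equation
\begin{equation}\label{eq:euler}
z^2w''-(p+q-3)zw'+(p-1)(q-1)w=0 .
\end{equation}
Eliminating $(p+q-3)z\Phi'$ by means of \eqref{eq:euler}, we obtain \eqref{eq:picone3}.

If $\sigma\ge0$ and $\Phi''(z)\le0$, the last factor in \eqref{eq:picone3} is negative. This covers \ref{p3:1}. In the case \ref{p3:2} we have $q-2<p-2\le2(q-1)$, and so $z\Phi''<2(q-1)\Phi'$. If $\Phi''(z)>0$, it follows that
$$
\sigma z^2\Phi''\le(p-1)\Phi\,\frac{z\Phi''}{\Phi'}<2(p-1)(q-1)\Phi .
$$
Finally, every $\sigma\in[0,1]$ satisfies $\sigma z\Phi'\le(p-1)\Phi$. The last factor in \eqref{eq:picone3}, divided by $\Phi$, tends to $(p-1)\big((p-2)\sigma-2(q-1)\big)$ as $z\to+\infty$. If $p>2q$, this limit is positive for $\sigma<1$ close to $1$.
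\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:elem}]
\ref{el:1} Young's inequality gives $g_q\ge0$, so we may assume that $g_p(s)<0$. We have $g_p(1)=g_p'(1)=0$, and
$$
g_p''(s)=(p-1)s^{p-3}\big(p(q-1)s-q(p-2)\big)\ge0\quad\text{for } s\ge1,
$$
because $p\le2q$. Thus $s<1$ and $\kappa\le s^{q-1}/(1-s^{p-1})$. It suffices to check the nonnegativity of
$$
(1-s^{p-1})g_q(s)+s^{q-1}g_p(s)=(p-1)\int_s^1\big(t^{p-2}-s^{q-1}\big)\,dt .
$$
This is clear for $p\le2$. For $p>2$, pair $t$ with $1+s-t$. The product of these numbers is at least $s$, so the arithmetic mean of their $(p-2)$th powers is at least $s^{(p-2)/2}\ge s^{q-1}$.

\ref{el:2} Let $e=q-1+(p-q)\vartheta$ and $\phi(x)=(p-1)x(x/\vartheta)^{1/(p-1)}-px+\vartheta$. Since $\phi(\vartheta)=\phi'(\vartheta)=0$, we have $\phi(x)=(x-\vartheta)^2K(x)$, where
$$
K(x)=\int_0^1(1-t)\,\phi''\big(\vartheta+t(x-\vartheta)\big)\,dt,\qquad \phi''(x)=\frac p{p-1}\,\vartheta^{-\frac1{p-1}}x^{\frac{2-p}{p-1}} .
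$$
We must show that $K(x)\ge(p-q)/e$. If $p\le2$, then $K$ is nondecreasing, and $K(x)\ge K(0)=1/\vartheta\ge(p-q)/e$. If $p>2$, then $\phi''$ is decreasing and convex. For $x\le1$, Jensen's inequality and the inequality of arithmetic and geometric means give
$$
K(x)\ge K(1)\ge\frac12\,\phi''\left(\frac{1+2\vartheta}3\right)\ge\frac p2\left(\vartheta+(p-2)\frac{1+2\vartheta}3\right)^{-1}.
$$
The expression in the last brackets is affine in $\vartheta$ and does not exceed $e$ at $\vartheta=0$ and at $\vartheta=1$. Since $p/2\ge p-q$, the proof is complete.
\end{proof}

\section{Positive solutions of $(p,q)$-Laplace equations in a ball}\label{sec:appl}

From now on, $B$ is the unit ball of $\mathbb{R}^N$, $N\ge1$. Other radii reduce to this one by scaling. We denote by $n(\alpha,\beta)$ the number of weak solutions $u\in W_0^{1,p}(B)$ of
\begin{equation}\label{eq:D}
\left\{\begin{aligned}
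-\Delta_p u-\Delta_q u&=\alpha u^{p-1}+\beta u^{q-1}&&\text{in } B,\\
u&>0&&\text{in } B,\\
u&=0&&\text{on }\partial B .
\end{aligned}\right.
\end{equation}
Let $\lambda_1(m)$ be the first Dirichlet eigenvalue of the $m$-Laplacian in $B$, let $\varphi_m>0$ be a corresponding eigenfunction, and set
$$
\alpha_*=\frac{\int_B|\nabla\varphi_q|^p\,dx}{\int_B\varphi_q^p\,dx},\qquad
\beta_*=\frac{\int_B|\nabla\varphi_p|^q\,dx}{\int_B\varphi_p^q\,dx},\qquad
\beta_{ps}(\alpha)=\sup\{\beta:\ n(\alpha,\beta)\ge1\}.
$$
One has $\alpha_*>\lambda_1(p)$ and $\beta_*>\lambda_1(q)$, see \cite{BT18}.

\subsection{Exact multiplicity and uniqueness}

We first collect the known facts. All of them are stated, for $N\ge1$, in \cite[Section 1]{BT22}.

\begin{theorem}[\cite{BT15,BT18,BT20,BT22}]\label{thm:known}
The following assertions hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{k:1} If $\alpha\le\lambda_1(p)$ and $\beta\le\lambda_1(q)$, then $n=0$. If $(\alpha-\lambda_1(p))(\beta-\lambda_1(q))<0$, then $n\ge1$. If $\alpha\le0$ and $\beta>\lambda_1(q)$, then $n=1$.
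\item\label{k:2} Let $\alpha=\lambda_1(p)$. Then $\beta_*\le\beta_{ps}(\alpha)<+\infty$, and $n\ge1$ for $\lambda_1(q)<\beta<\beta_{ps}(\alpha)$. If $\beta_{ps}(\alpha)>\beta_*$, then $n\ge1$ also for $\beta=\beta_{ps}(\alpha)$.
\item\label{k:3} Let $\lambda_1(p)<\alpha<\alpha_*$. Then $\lambda_1(q)<\beta_{ps}(\alpha)<+\infty$. Moreover, $n\ge1$ for $\beta\le\beta_{ps}(\alpha)$, and $n\ge2$ for $\lambda_1(q)<\beta<\beta_{ps}(\alpha)$.
\item\label{k:4} If $\alpha\ge\alpha_*$ and $\beta\ge\lambda_1(q)$, then $n=0$.
\item\label{k:5} If $p>2q$, then $n\ge3$ for some $\alpha\in(0,\lambda_1(p))$ and $\beta>\beta_*$.
\end{enumerate}
\end{theorem}

We will work under the following assumption:
\begin{enumerate}[label={\textbf{(H)}}]
\item\label{H} either $(N-1)(p-q)\le\max\{q,\,4(q-1)\}$, or $p\le2$ and $N(p-q)\le pq$.
\end{enumerate}
For $p\le2q$, this assumption is automatic if $N\le2$, if $N=3$ and $q\ge2$, and if $N=4$ and $q\ge4$. The inequality $N(p-q)\le pq$ says that $p$ does not exceed the critical Sobolev exponent of $W_0^{1,q}(B)$.

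\begin{theorem}\label{thm:main}
Let $p\le2q$, let \textnormal{\ref{H}} hold, and let $\beta\ge0$. Then $n=n(\alpha,\beta)$ is as follows.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{m:1} If $\alpha<\lambda_1(p)$, then $n=1$ for $\beta>\lambda_1(q)$, and $n=0$ otherwise.
\item\label{m:2} If $\alpha=\lambda_1(p)$, then $n=1$ for $\lambda_1(q)<\beta<\beta_*$, and $n=0$ otherwise.
\item\label{m:3} If $\lambda_1(p)<\alpha<\alpha_*$, then
$$
n=\begin{cases}
1&\text{for }\beta\le\lambda_1(q),\\
2&\text{for }\lambda_1(q)<\beta<\beta_{ps}(\alpha),\\
1&\text{for }\beta=\beta_{ps}(\alpha),\\
0&\text{for }\beta>\beta_{ps}(\alpha).
\end{cases}
$$
\item\label{m:4} If $\alpha\ge\alpha_*$, then $n=1$ for $\beta<\lambda_1(q)$, and $n=0$ otherwise.
\end{enumerate}
Moreover, $\beta_{ps}$ is of class $C^\infty$ on $(\lambda_1(p),\alpha_*)$ and has a negative derivative there.
\end{theorem}

Thus, for these exponents and $\beta\ge0$, the number of solutions is the one shown in the minimal diagrams of \cite[Figure 2]{BT22}. Together with Theorem \ref{thm:known} \ref{k:5}, we obtain a characterization of the condition $p\le2q$.

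\begin{corollary}
Let $N\le2$, or let $N=3$ and $q\ge2$. The following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $p\le2q$;
\item $n(\alpha,\beta)\le2$ for all $\alpha\in\mathbb{R}$ and $\beta\ge0$;
\item $n(\alpha,\beta)=1$ for all $\alpha<\lambda_1(p)$ and $\beta>\lambda_1(q)$.
\end{enumerate}
\end{corollary}

Two of the uniqueness statements hold in greater generality. One of them needs no restriction on $N$. The other does not need $p\le2q$, and uses instead the assumption
\begin{enumerate}[label={\textbf{(L)}}]
\item\label{L} either $N=1$, or $p\le q+1$ and $N(p-q)\le pq$, or $p>q+1$ and $N(p-q+1)^2\le4pq$.
\end{enumerate}

\begin{theorem}\label{thm:unique}
We have $n(\alpha,\beta)=1$ in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{u:1} $N\ge1$, $p\le2q$, $0<\alpha<\lambda_1(p)$, $\beta>\lambda_1(q)$, and either $p\le2$ or $\beta\ge\beta_*\left(\alpha/\lambda_1(p)\right)^{q/p}$;
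\item\label{u:2} \textnormal{\ref{L}} holds, $\alpha>\lambda_1(p)$, and $0\le\beta<\lambda_1(q)$.
\end{enumerate}
In particular, in every dimension, the solution is unique for all $\alpha<\lambda_1(p)$ and $\beta\ge\beta_*$ if and only if $p\le2q$.
\end{theorem}

\begin{remark}
We do not determine $n$ in the quadrant $\alpha>\lambda_1(p)$, $\beta<0$. Nor do we prove that $n\le3$ for $p>2q$. The assumption \ref{H} is probably not optimal, but some restriction on the dimension is to be expected. Indeed, for $q=2$ and $\alpha\to+\infty$, the formal limit of a rescaling of \eqref{eq:D} is the problem $-\Delta u=\beta u+u^{p-1}$, which can have many solutions for supercritical $p$, see \cite{BN}.
\end{remark}

The scheme of the proof of Theorem \ref{thm:main} is familiar from semilinear problems, see \cite{KLO,OS}. One shows that the linearized equation has a positive solution at every turning point, and then that all turning points have the same direction. For the first step we adapt the Pohozaev-type function and the comparison of fluxes of \textsc{Erbe} and \textsc{Tang} \cite{ET}, see also \cite{ST}. The second step is where Theorem \ref{thm:picone3} is used.

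\subsection{The shooting map}

Let $\alpha>0$ and $\beta\ge0$, and put
$$
f(s)=\alpha s^{p-1}+\beta s^{q-1},\qquad G(s)=\int_0^sf(t)\,dt,\qquad b(z)=\frac{p-1}pz^p+\frac{q-1}qz^q .
$$
Solutions of \eqref{eq:D} belong to $C^1(\overline B)$, see \cite[Section 1.1]{BT22}. Since $f>0$, they are radial and nonincreasing. For $N\ge2$ this is \cite[Theorem 3.10]{BrT}, applied as in the proof of \cite[Theorem 3.2]{BT20}; see also \cite{Br}. For $N=1$ it follows from conservation of energy. We therefore consider the initial value problem
\begin{equation}\label{eq:ivp}
\big(r^{N-1}\Phi(z)\big)'=r^{N-1}f(u),\qquad z=-u',\qquad u(0)=M>0,\quad z(0)=0 .
\end{equation}
Let $R=R(M)$ be the first zero of $u$. Then $z>0$ on $(0,R]$, and $n(\alpha,\beta)$ is the number of roots of the equation $R(M)=1$.

We omit the arguments of $f(u)$, $G(u)$, $\Phi(z)$, $b(z)$ and of their derivatives, and use the notation
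$$
\nu=\frac{N-1}r,\qquad \xi=\frac zu,\qquad \tau=u^{p-q},\qquad \vartheta=\frac{z^{p-1}}{\Phi},\qquad e=\frac{z\Phi'}{\Phi}=q-1+(p-q)\vartheta .
$$
It follows from \eqref{eq:ivp} that
\begin{equation}\label{eq:energy}
\Phi'z'=f-\nu\Phi,\qquad (b+G)'=-\nu z\Phi,
\end{equation}
and that $y=\Phi/u^{q-1}=\xi^{q-1}+\tau\xi^{p-1}$ satisfies
\begin{equation}\label{eq:riccati}
y'=\beta+\alpha\tau+\big((q-1)\xi-\nu\big)y .
\end{equation}

\begin{lemma}\label{lem:shoot}
Problem \eqref{eq:ivp} has a unique solution up to its first zero. The set of $(M,\alpha,\beta)$ for which $R$ is finite is relatively open, and $R$ is of class $C^\infty$ on it. If $\beta>0$, then $R(M)$ is finite for every $M>0$, and
\begin{equation}\label{eq:limits}
\lim_{M\to0}R(M)=R_q:=\left(\frac{\lambda_1(q)}\beta\right)^{1/q},\qquad
\lim_{M\to+\infty}R(M)=R_p:=\left(\frac{\lambda_1(p)}\alpha\right)^{1/p}.
\end{equation}
\end{lemma}

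\begin{proof}
Near the origin, \eqref{eq:ivp} is equivalent to
\begin{equation}\label{eq:fixed}
u(r)=M-\int_0^r\Phi^{-1}\big(t\,\mathcal{F}(t)\big)\,dt,\qquad \mathcal{F}(t)=\int_0^1s^{N-1}f(u(st))\,ds .
\end{equation}
We have $t^k(\Phi^{-1})^{(k)}(t)=O(\Phi^{-1}(t))$ for every $k$, and $\mathcal{F}$ stays away from zero. Hence, for small $\delta$, the right-hand side of \eqref{eq:fixed} is a smooth contraction in a neighbourhood of the constant $M$ in $C[0,\delta]$. The solution depends smoothly on the parameters, and all derivatives of $z$ with respect to them are $O(z)$ as $r\to0$.

Away from the origin we take $s=u$ as the independent variable. With $Q=r^{N-1}\Phi$, the problem becomes
\begin{equation}\label{eq:inverse}
\partial_sr=-\frac1z,\qquad \partial_s\log Q=-\frac{f(s)}{z\Phi(z)},\qquad z=\Phi^{-1}(r^{1-N}Q).
\end{equation}
This system is continuous in $s\ge0$ and smooth in $(r,Q,\alpha,\beta)$. So its solution depends smoothly on the parameters up to $s=0$, where $r=R$.

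Let $\beta>0$, and suppose that $u>0$ on $[0,+\infty)$. By \eqref{eq:energy}, $z$ is bounded, and hence $y\le C\xi^{q-1}$. Then \eqref{eq:riccati} gives $y'\ge\beta/2+c\,y^{q/(q-1)}$ for large $r$, with $c>0$. This forces $y$ to blow up, a contradiction.

Finally, $u/M$ solves \eqref{eq:ivp} with initial value $1$ and with the terms of degrees $p-1$ and $q-1$ multiplied by $\varepsilon$ and $1-\varepsilon$, respectively, where $\varepsilon=M^{p-q}/(1+M^{p-q})$. The arguments above give continuous dependence on $\varepsilon\in[0,1]$. For $\varepsilon=0$ and $\varepsilon=1$ the solutions are dilations of $\varphi_q$ and $\varphi_p$, which proves \eqref{eq:limits}.
\end{proof}

Below we only consider values of $M$ for which $R$ is finite. Let $\psi=\partial_Mu$ and $\omega=\partial_Mz=-\psi'$. Then
\begin{equation}\label{eq:lin}
\big(r^{N-1}\Phi'\omega\big)'=r^{N-1}f'\psi,\qquad \psi(0)=1,\qquad \Phi'\omega=O(r)\ \text{ as } r\to0 .
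\end{equation}
In particular, if $\psi>0$ on $[0,r_1)$, then $\omega>0$ on $(0,r_1]$.

A dot will denote the derivative in $M$ taken at a fixed value of $u$, as in \eqref{eq:inverse}. Thus
\begin{equation}\label{eq:eta}
\eta:=\dot r=\frac\psi z,\qquad \dot z=\omega+z'\eta=-z\eta',\qquad R'(M)=\eta(R).
\end{equation}
These formulas show that $\psi$ and $\omega$ are continuous up to $r=R$.

\subsection{Zeros of the linearized solution}

\begin{proposition}\label{prop:onezero}
If \textnormal{\ref{L}} holds, then $\eta'<0$ on $(0,R]$. Consequently, $R'(M)=0$ implies $\psi>0$ on $[0,R)$, and $R'(M)<0$ whenever $\psi$ has a zero in $(0,R)$.
\end{proposition}

\begin{proof}
We have to show that $\dot z>0$. By \eqref{eq:energy},
\begin{equation}\label{eq:zdot0}
z\Phi'\dot z=z\Phi'\omega+(f-\nu\Phi)\psi\to\frac{f(M)}N>0\quad\text{as } r\to0 .
\end{equation}
Differentiating and using \eqref{eq:ivp} and \eqref{eq:lin}, we find
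\begin{equation}\label{eq:zdot}
\big(r^{N-1}z\Phi'\dot z\big)'=(N-1)r^{N-3}\Phi\psi .
\end{equation}
This settles the case $N=1$. Let $N\ge2$, and suppose that $\dot z$ has a first zero $r_0\in(0,R]$. We will prove that $\eta(r_0)>0$. Since $\eta$ decreases on $(0,r_0)$, it will follow that $\psi>0$ there, and \eqref{eq:zdot} will give the contradiction $\dot z(r_0)>0$.

Put $\Delta=\frac1q-\frac1p$, $k=G/f$, $\gamma(z)=\frac1q-\Delta\vartheta$, and
$$
P=r^N(b+G)-NQk .
$$
Since $b/(z\Phi)=1-\gamma$, we get from \eqref{eq:ivp} and \eqref{eq:energy} that
\begin{equation}\label{eq:P}
\partial_sP=-Q\big(1+Nk'(s)-N\gamma(z)\big).
\end{equation}
With $t=\beta s^{q-1}/f(s)\in[0,1]$, we have $k=s(\frac1p+\Delta t)$, and therefore
$$
k'(s)=\frac1q-\Delta(1-t)\big(1+(p-q)t\big).
$$
The maximum of $(1-t)(1+(p-q)t)$ over $[0,1]$ equals $1$ if $p\le q+1$, and $\frac{(p-q+1)^2}{4(p-q)}$ otherwise. Thus \ref{L} gives $1+Nk'\ge N/q>N\gamma$. Hence $P$ increases with $r$. As $P\to0$ for $r\to0$, we conclude that $P>0$.

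Now let $\Lambda=\dot Q/Q$ and $V=\dot P-P\Lambda$. Differentiation of \eqref{eq:inverse} and \eqref{eq:P} in $M$ yields
$$
\partial_s\Lambda=\frac{f\,(\Phi+z\Phi')}{(z\Phi)^2}\,\dot z,\qquad
\partial_sV=NQ\gamma'(z)\,\dot z-P\,\partial_s\Lambda .
$$
Since $\gamma'<0$ and $P>0$, the function $V$ increases with $r$ on $(0,r_0)$. Explicitly,
\begin{equation}\label{eq:V}
V=r^N\left[(b+G)\left(\frac\eta r-\frac{\Phi'\dot z}\Phi\right)+z\Phi'\dot z\right].
\end{equation}
Here
$$
\frac\eta r-\frac{\Phi'\dot z}\Phi=\frac\psi z\left(\frac Nr-\frac f\Phi\right)-\frac{\Phi'\omega}\Phi=O(1)\quad\text{as } r\to0,
$$
because $\Phi=r\mathcal{F}$ and $N\mathcal{F}-f=O(M-u)=O(rz)$ by \eqref{eq:fixed}. Together with \eqref{eq:zdot0}, this shows that $V\to0$ as $r\to0$. Therefore $V(r_0)>0$. Since $\dot z(r_0)=0$, formula \eqref{eq:V} gives $\eta(r_0)>0$, as required.
\end{proof}

\begin{lemma}\label{lem:HL}
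If $p\le2q$, then \textnormal{\ref{H}} implies \textnormal{\ref{L}}.
\end{lemma}

\begin{proof}
Let $d=p-q\le q$. If $p\le2$ and $Nd\le pq$, there is nothing to prove. So assume that $(N-1)d\le\max\{q,4(q-1)\}$. The right-hand side is at most $q^2$, and hence
\begin{equation}\label{eq:subcrit}
Nd\le q^2+d\le pq .
\end{equation}
This covers the case $d\le1$. Let $d>1$. If $(N-1)d\le q$, then $Nd\le p$ and $(1+d)^2\le4dq$, so that $N(1+d)^2\le4pq$. If $(N-1)d\le4(q-1)$, then
\begin{align*}
d\big(4pq-N(1+d)^2\big)&\ge4qd(q+d)-(d+4q-4)(1+d)^2\\
&=4d(q-1)^2-d(d-1)^2-4(q-1)+4d\\
&\ge3(q-1)^2-4(q-1)+4>0 .\qedhere
\end{align*}
\end{proof}

\subsection{Turning points}

To apply Theorem \ref{thm:picone3} \ref{p3:2} with $v=\psi$, we need an upper bound on $\sigma$. It will follow from the logarithmic concavity of $u$.

\begin{lemma}\label{lem:logconc}
If $(N-1)(p-q)\le\max\{q,4(q-1)\}$, then $\xi'>0$ on $(0,R)$.
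\end{lemma}

\begin{proof}
From \eqref{eq:energy} we get
\begin{equation}\label{eq:xi}
u^2\Phi'\xi'=uf+z^2\Phi'-\nu u\Phi .
\end{equation}
So the assertion is clear for $N=1$. Let $N\ge2$. We consider two cases.

1) Let $(N-1)(p-q)\le q$. Then $N\Delta\le1$, where $\Delta=\frac1q-\frac1p$ as before. The function $J=r^N(b+G)-\frac NpuQ$ vanishes at $r=0$, and
$$
J'=r^{N-1}\big(N\Delta\,\beta u^q+z^p+(1-N\Delta)z^q\big)>0 .
$$
Hence
$$
uf+z^2\Phi'\ge q(G+b)>\frac{qN}{pr}\,u\Phi\ge\nu u\Phi,
$$
and $\xi'>0$ by \eqref{eq:xi}.

2) Let $(N-1)(p-q)\le4(q-1)$. The right-hand side of \eqref{eq:xi} equals $u^q(A_q+\tau A_p)$, where
$$
A_q=\beta+(q-1)\xi^q-\nu\xi^{q-1},\qquad A_p=\alpha+(p-1)\xi^p-\nu\xi^{p-1}.
$$
It is positive near the origin, since $f-\nu\Phi\to f(M)/N$. Suppose that $\xi'$ has a first zero. At this point $\tau A_p=-A_q$ and
$$
0\ge(A_q+\tau A_p)'=(p-q)\xi A_q+\frac\nu r\,y>\xi^{q-1}\left((p-q)\xi\big((q-1)\xi-\nu\big)+\frac\nu r\right).
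$$
Since $\xi((q-1)\xi-\nu)\ge-\frac{\nu^2}{4(q-1)}$, we obtain $(N-1)(p-q)>4(q-1)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sigma}
Let $p\le2q$, $\beta>0$, and $\xi'>0$ on $(0,R)$. If $\psi>0$ on $[0,R)$ and $\psi(R)=0$, then
$$
u\Phi'\omega\le(p-1)\Phi\psi\quad\text{on }(0,R).
$$
\end{lemma}

\begin{proof}
The function $W=r^{N-1}\big((p-1)\Phi\psi-u\Phi'\omega\big)$ vanishes at $0$ and at $R$. By \eqref{eq:ivp} and \eqref{eq:lin},
$$
W'=(p-q)r^{N-1}\big(\beta u^{q-1}\psi-z^{q-1}\omega\big).
$$
Expressing $\omega$ through $W$, we rewrite this as
$$
W'=cW+(p-q)r^{N-1}u^{q-1}\psi\,(\beta-\Xi),\qquad c=\frac{(p-q)z^{q-1}}{u\Phi'},\qquad \Xi=\frac{(p-1)\xi^q}{e}.
$$

We claim that $\Xi$ is increasing. As a function of $z$, the quantity $e$ satisfies
$$
0<\frac{d\log e}{d\log z}=\frac{(p-q)^2\vartheta(1-\vartheta)}e<p-q\le q .
$$
Where $z'\le0$, we have $e'\le0$ and $\xi'>0$, so $\Xi'>0$. Where $z'>0$, both $z^q/e$ and $u^{-q}$ increase, and again $\Xi'>0$.

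The coefficient $c$ is positive and bounded near $0$, so $\mu(r)=\exp\left(-\int_0^rc\,dt\right)$ takes values in $(0,1]$. The product $\mu W$ tends to zero at both ends of $(0,R)$, and its derivative has the sign of the decreasing function $\beta-\Xi$. Therefore $W\ge0$.
\end{proof}

\begin{proposition}\label{prop:fold}
Let $p\le2q$, let \textnormal{\ref{H}} hold, and let $\alpha,\beta>0$. If $R'(M)=0$, then
$$
R''(M)<0,\qquad \partial_\alpha R<0,\qquad \partial_\beta R<0 .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:HL} and Proposition \ref{prop:onezero}, we have $\psi>0$ on $[0,R)$ and $\psi(R)=0$. Hence $\omega>0$ on $(0,R]$ and $\psi=O(u)$.

Let $\psi_2=\partial_M^2u$ and $\omega_2=-\psi_2'$. On $(0,R)$,
\begin{equation}\label{eq:second}
\big(r^{N-1}(\Phi'\omega_2+\Phi''\omega^2)\big)'=r^{N-1}\big(f'\psi_2+f''\psi^2\big).
\end{equation}
Differentiating $\psi=z\eta$ in $M$ at fixed $r$, we get $\psi_2=\dot z\eta+z\dot\eta+\psi\omega/z$. Thus $\psi_2\to z(R)R''(M)$ as $r\to R$. Near $R$, the right-hand side of \eqref{eq:second} is $O(u^{q-2})$, which is integrable, so $\omega_2$ is bounded there. Multiply \eqref{eq:second} by $\psi$ and \eqref{eq:lin} by $\psi_2$, subtract, and integrate. The boundary terms at $0$ vanish, and we arrive at
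\begin{equation}\label{eq:R2}
\mathcal{C}\,R''(M)=\int_0^R\big(\Phi''\omega^3-f''\psi^3\big)r^{N-1}\,dr,\qquad
\mathcal{C}:=\big(r^{N-1}z\Phi'\omega\big)\big|_{r=R}>0 .
\end{equation}

The function $f$ solves \eqref{eq:euler}, and therefore
$$
f''\psi^3=(p+q-3)\,f'\psi\cdot\frac{\psi^2}u-(p-1)(q-1)\,f\cdot\frac{\psi^3}{u^2}.
$$
We test \eqref{eq:lin} with $\psi^2/u$ and \eqref{eq:ivp} with $\psi^3/u^2$. Both test functions are Lipschitz and vanish at $R$. This turns \eqref{eq:R2} into
$$
\mathcal{C}\,R''(M)=\int_0^R\mathcal{T}(u,\psi)\,r^{N-1}\,dr .
$$
Theorem \ref{thm:picone3} applies with $\sigma=u\omega/(z\psi)>0$. If $p\le2$, we are in its case \ref{p3:1}. If $p>2$, then \ref{H} and Lemmas \ref{lem:logconc} and \ref{lem:sigma} give $\sigma z\Phi'\le(p-1)\Phi$, and we are in its case \ref{p3:2}. In both cases $\mathcal{T}(u,\psi)\le0$. Moreover, \eqref{eq:ivp} and \eqref{eq:lin} show that
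$$
\sigma\to\frac{Mf'(M)}{(q-1)f(M)}>1\quad\text{as } r\to0 .
$$
Hence $\mathcal{T}(u,\psi)<0$ near the origin, and $R''(M)<0$.

The computation leading to \eqref{eq:R2}, with $\partial_\alpha u$ or $\partial_\beta u$ in place of $\psi_2$, gives
\[
\mathcal{C}\,\partial_\alpha R=-\int_0^Ru^{p-1}\psi\,r^{N-1}\,dr<0,\qquad
\mathcal{C}\,\partial_\beta R=-\int_0^Ru^{q-1}\psi\,r^{N-1}\,dr<0 .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:unique} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Existence is known from Theorem \ref{thm:known} \ref{k:1}. If $\beta>0$, then $R$ is smooth on $(0,+\infty)$. So uniqueness follows once we show that $R'(M)$ has the same strict sign at all roots of $R(M)=1$. Fix such a root.

\ref{u:1} We prove that $R'(M)>0$. Let $\varphi(r)=\varphi_p(r/R_p)$ and $\zeta=-\varphi'/\varphi$, and note that $R_p>1$. We have
\begin{equation}\label{eq:zeta}
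(\zeta^{p-1})'=\alpha+(p-1)\zeta^p-\nu\zeta^{p-1}\quad\text{on }(0,R_p).
\end{equation}
The function $\zeta$ is increasing. This is clear for $N=1$. For $N\ge2$, we have $\zeta'>0$ near $0$, and $(\zeta^{p-1})''=\nu\zeta^{p-1}/r>0$ at any zero of $\zeta'$. Set
$$
x=\frac{(u\zeta)^{p-1}}\Phi,\qquad\text{so that}\qquad \frac x\vartheta=\left(\frac\zeta\xi\right)^{p-1}.
$$

First, we show that $x<1$ on $(0,1)$ provided $\beta\ge\beta_*(\alpha/\lambda_1(p))^{q/p}=\beta_*R_p^{-q}$. This assumption means that $\int_0^{R_p}(\beta-\zeta^q)\varphi^qr^{N-1}\,dr\ge0$. Since $\zeta$ is increasing,
\begin{equation}\label{eq:partial}
\int_0^{r_0}(\beta-\zeta^q)\varphi^qr^{N-1}\,dr>0\quad\text{for all } r_0\in(0,R_p).
\end{equation}
Let $s=\xi/\zeta$, $\kappa=\tau\zeta^{p-q}$, and
$$
D=y(1-x)=y-\tau\zeta^{p-1}=\zeta^{q-1}\big(s^{q-1}+\kappa s^{p-1}-\kappa\big).
$$
Then $D/r\to\beta/N$ as $r\to0$. By \eqref{eq:riccati}, \eqref{eq:zeta} and $\tau'=-(p-q)\xi\tau$,
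$$
\big(r^{N-1}\varphi^qD\big)'=r^{N-1}\varphi^q\Big(\beta-\zeta^q+\zeta^q\big(g_q(s)+\kappa g_p(s)\big)\Big).
$$
If $D$ had a first zero $r_0\in(0,1)$, then Lemma \ref{lem:elem} \ref{el:1} would apply on $(0,r_0)$, and integration would contradict \eqref{eq:partial}. Thus $x<1$. By Lemma \ref{lem:elem} \ref{el:2}, we have $\Psi(x,\vartheta)\ge0$ on $(0,1)$ under either assumption in \ref{u:1}.

Second, consider
$$
Z=r^{N-1}\Big(\big(q-1+(p-q)x\big)\Phi\psi-u\Phi'\omega\Big),\qquad Z(0)=0 .
$$
Using $x\Phi=u^{p-1}\zeta^{p-1}$ together with \eqref{eq:ivp}, \eqref{eq:lin} and \eqref{eq:zeta}, we obtain
$$
Z'=(p-q)r^{N-1}\Phi\,\big((p-1)x(\zeta-\xi)\psi+(\vartheta-x)\omega\big).
$$
Expressing $\omega$ through $Z$, we get
$$
Z'=\frac{(p-q)(x-\vartheta)\Phi}{u\Phi'}\,Z+(p-q)r^{N-1}\Phi\,\xi\,\psi\,\Psi(x,\vartheta).
$$
The coefficient of $Z$ is locally bounded on $[0,1)$. Suppose that $\psi$ has a first zero $r_1\le1$. Then $Z\ge0$ on $(0,r_1)$, that is,
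\begin{equation}\label{eq:barrier}
e\,\frac{u\omega}{z\psi}\le q-1+(p-q)x\quad\text{on }(0,r_1),
\end{equation}
and $\omega(r_1)>0$. If $r_1<1$, the left-hand side of \eqref{eq:barrier} tends to $+\infty$ at $r_1$, while the right-hand side stays bounded. If $r_1=1$, the left-hand side tends to $e|_{r=1}>q-1$, while $x\to0$. Both cases are impossible. Hence $\psi(1)>0$ and $R'(M)>0$.

\ref{u:2} We prove that $R'(M)<0$. By Proposition \ref{prop:onezero}, it suffices to show that $\psi$ has a zero in $(0,1)$. Suppose not. Then either $\psi(1)>0$, or $1$ is a simple zero of $\psi$. So we may test \eqref{eq:lin} with $u^2/\psi$, and Theorem \ref{thm:AH} with exponent $2$ gives
$$
\int_0^1\big(z^2\Phi'-u^2f'\big)r^{N-1}\,dr\ge0 .
$$
Subtracting $p-1$ times the identity $\int_0^1(z\Phi-uf)r^{N-1}\,dr=0$, we get $\int_0^1(z^q-\beta u^q)r^{N-1}\,dr\le0$. This contradicts $\beta<\lambda_1(q)$, and uniqueness follows for $\beta>0$. If there were two solutions for $\beta=0$, both would have $R'(M)\ne0$. They would then persist for small $\beta>0$, which we have just excluded.

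The last assertion of the theorem follows from \ref{u:1} and Theorem \ref{thm:known} \ref{k:1}, \ref{k:5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $\alpha\le0$ is covered by Theorem \ref{thm:known} \ref{k:1}. The case $\beta=0$ follows from the same assertion, Lemma \ref{lem:HL} and Theorem \ref{thm:unique} \ref{u:2}. So let $\alpha,\beta>0$.

By Proposition \ref{prop:fold}, every critical point of $R$ is a nondegenerate maximum. Hence there is at most one such point. Either $R$ is monotone with $R'\neq0$, or it increases from $R_q$ to a value larger than $\max\{R_q,R_p\}$ and then decreases to $R_p$. We draw the following conclusions.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{c:a} $n\le2$. If $n=2$, then both roots of $R(M)=1$ are simple.
\item\label{c:b} If $\max\{R_q,R_p\}\ge1$, that is, if $\beta\le\lambda_1(q)$ or $\alpha\le\lambda_1(p)$, then $n\le1$. In this case a root, if it exists, is simple.
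\item\label{c:c} If there is a multiple root, then $n=1$.
\end{enumerate}
Simple roots persist under small changes of $\beta$.

The assertions \ref{m:1} and \ref{m:4} follow from \ref{c:b} and Theorem \ref{thm:known} \ref{k:1}, \ref{k:4}.

Let $\alpha=\lambda_1(p)$. By \ref{c:b}, we have $n\le1$, and the set of $\beta$ with $n=1$ is open. So this set does not contain its supremum. By Theorem \ref{thm:known} \ref{k:1}, \ref{k:2}, it equals $(\lambda_1(q),\beta_*)$, which is \ref{m:2}.

Let $\lambda_1(p)<\alpha<\alpha_*$. Theorem \ref{thm:known} \ref{k:3}, together with \ref{c:a} and \ref{c:b}, gives \ref{m:3} for $\beta\ne\beta_{ps}(\alpha)$. For $\beta=\beta_{ps}(\alpha)$ a root exists, and it cannot be simple by the definition of $\beta_{ps}$. Thus $n=1$ by \ref{c:c}.

Finally, \ref{c:b}, \ref{c:c} and \ref{m:3} show that, for $\alpha\in(\lambda_1(p),\alpha_*)$, a multiple root exists only if $\beta=\beta_{ps}(\alpha)$. At such a root, the Jacobian determinant of $(R,R')$ with respect to $(M,\beta)$ equals $-R''\,\partial_\beta R$, which is nonzero by Proposition \ref{prop:fold}. The implicit function theorem, applied to the system $R=1$, $R'=0$, shows that $\beta_{ps}$ is smooth and that $\beta_{ps}'=-\partial_\alpha R/\partial_\beta R<0$.
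\end{proof}

\end{document}
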